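\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oV}{\overline{V}{}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\sI}{\mathsf{I}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{The weight 11 cohomology of $\M_g$ and its lowest degree}
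\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the weight 11 compactly supported cohomology of $\M_g$ in terms of weight 0
cohomology of moduli spaces of pointed curves, up to a remainder that vanishes in degrees at
most $2g+8$. This extends an injection of Payne and Willwacher. For $g\geq 15$ we show that the
lowest degree in which weight 11 occurs is exactly $2g+6$, and that the multiplicity space in
this degree is the weight $g-8$ part of the Grothendieck--Teichm\"uller Lie algebra. We also
compute the weight 11 cohomology of $\M_{10}$ and $\M_{11}$, and prove that
$\dim H^{4g-6+n}(\M_{g,n})$ grows at least exponentially with $g$ for each $n\geq 10$.
\end{abstract}

\maketitle

\section{Introduction}

The first odd weight that occurs in the compactly supported rational cohomology of moduli spaces
of curves is 11, and $\gr_{11}H_c^\bullet(\M_{g,n})$ is a sum of copies of the rank 2 Hodge
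structure $\Delta:=H^{11}(\MM_{1,11})$. Payne and Willwacher found a graph complex that computes
it, and embedded five shifted symmetric powers of $\bigoplus_h W_0H_c^\bullet(\M_h)$, tensored
with $\Delta$, in $\gr_{11}H^\bullet_c(\M_g)$ \cite[Theorem~1.1]{PW}. Their classes begin in
genus 16 and in degree $2g+8$. Canning, Larson, Payne, and Willwacher proved an injection of the
same shape in weight 15 \cite{CLPW2}. They also computed, for $n=0$, the cohomology of the graph
complexes attached to the $\mathbf{FA}$-modules $C_\lambda$ \cite{CLPW3}; the module that governs
weight 11 is not of this form, although it is resolved by such modules. Complete computations in
weight 11 were made for $3g+2n\leq 29$ in \cite{PW,Bur}, which for $n=0$ means $g\leq 9$.

In this paper we replace the injection by a long exact sequence that accounts for all of
$\gr_{11}H_c^\bullet(\M_g)$, and use it to find where this cohomology begins. For $n\geq 1$ and
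$2h-2+n>0$, let
\[
\cH_{h,n}:=W_0H_c^\bullet(\M_{h,n})^{\bS_n},\qquad \cV:=\Sym\Big(\bigoplus_{h,n}\cH_{h,n}\Big).
\]
An element of $\cH_{h,n}$ has $n$ \emph{legs} and \emph{complexity} $h+n-1$. Let $\cV^{r,e}_c$ be
the part of $\cV$ with $r$ legs, degree $e$, and complexity $c$. The \emph{tripod} $\tau$ spans
$\cH_{0,3}$, and $\cV=\cU[\tau]$, where $\cU$ is generated by the other $\cH_{h,n}$. We write
$\partial_\tau$ for the derivative with respect to $\tau$. Elements of $\cV$ are represented by
graphs with legs, and attaching a leg to a vertex defines a map
$\partial\colon \cV^{r,e}_c\to\cV^{r-1,e+1}_c$; see \S\ref{sec:X}. Set
\[
Q^k_g:=\cV^{10,k-22}_{g-2}\ \oplus\
\coker\big(\cV^{9,k-23}_{g-3}\xrightarrow{\partial}\cV^{8,k-22}_{g-3}\big)\ \oplus\
\ker\big(\cV^{9,k-22}_{g-3}\xrightarrow{\partial}\cV^{8,k-21}_{g-3}\big).
\]

\begin{thm}\label{thm:main}
For $g\geq 2$ there is a long exact sequence
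\[
\cdots\to R^k_g\otimes\Delta\to \gr_{11}H^k_c(\M_g)\to Q^k_g\otimes\Delta\to
R^{k+1}_g\otimes\Delta\to\cdots
\]
with the following properties.
\begin{enumerate}
\item The connecting map vanishes on the first two summands of $Q^k_g$. On the third, it vanishes
on $\partial_\tau w$ whenever $w\in\cV^{12,k-22}_{g-1}$ satisfies $\partial w=0$.
\item The remainder $R^k_g$ is the abutment of a spectral sequence with first page
$\bigoplus_{r\leq 10}\cU^{r,k-21}_{g-1}$. It vanishes if $k\leq 2g+8$, and also if $g\leq 11$.
\end{enumerate}
In particular, $\gr_{11}H^k_c(\M_g)\cong Q^k_g\otimes\Delta$ if $k\leq 2g+7$ or $g\leq 11$.
\end{thm}

Let $\grt_h$ be the weight $h$ part of the Grothendieck--Teichm\"uller Lie algebra. The weight 0
cohomology of $\M_g$ vanishes below degree $2g$, and $W_0H^{2g}_c(\M_g)\cong\grt_g$
\cite{CGP1,Wil}. Our main application is the counterpart of this theorem in weight 11.

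\begin{thm}\label{thm:sharp}
We have $\gr_{11}H^k_c(\M_g)=0$ for $k\leq 2g+5$, except when $(g,k)=(9,22)$. For $g\geq 15$,
\[
\gr_{11}H^{2g+6}_c(\M_g)\cong \grt_{g-8}\otimes\Delta\neq 0.
\]
\end{thm}

\noindent Thus $6$ is the smallest $k$ for which $\gr_{11}H^{2g+k}_c(\M_g)$ is nonzero for
infinitely many $g$, and for this $k$ the growth is exponential. The dimension is known exactly,
since $\grt$ is free on one generator in each odd weight $\geq3$, by Brown's theorem \cite{Brown}
and OpenAI's recent proof of the Deligne--Drinfeld conjecture (see \cite{WilDD}). Our proofs do
not use the latter.

To compare Theorem~\ref{thm:main} with \cite{PW}, let $V^{r,k}_g$ be the part of degree $k$ and
genus $g$ in $\Sym^r\big(\bigoplus_{h\geq3}W_0H^\bullet_c(\M_h)\big)$. Define $\oV^{r,k}_g$ in the
same way from $\bigoplus_{h\geq 5}W_0H^{2h}_c(\M_h)$, with $\oV^{-1,k}_g=0$.

\begin{cor}\label{cor:inj}
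The group $\gr_{11}H^k_c(\M_g)$ contains the tensor product of $\Delta$ with
\[
V^{10,k-21}_{g-1}\oplus \oV^{9,k-21}_{g-1}\oplus\bigoplus_{a=0}^{3}
\Big(V^{10-3a,k-22}_{g-2-2a}\oplus V^{9-3a,k-22}_{g-3-2a}\oplus \oV^{8-3a,k-22}_{g-3-2a}\Big).
\]
\end{cor}

\noindent Five of these thirteen summands are those of \cite[Theorem~1.1]{PW}. Every symmetric
power from the zeroth to the tenth now occurs. In particular,
$W_0H^{k}_c(\M_g)\otimes\Delta$ embeds in $\gr_{11}H^{k+22}_c(\M_{g+8})$.

\begin{cor}\label{cor:small}
For $g=10$ and $11$ we have
\[
\gr_{11}H^k_c(\M_g)\cong
\begin{cases}\Delta^{\oplus 2}&\text{for $k=g+17$,}\\ 0&\text{otherwise.}\end{cases}
\]
Moreover $\gr_{11}H^{32}_c(\M_{12})\neq0$, and $\gr_{11}H^\bullet_c(\M_g)\neq 0$ if and only if
$g\geq 9$.
\end{cor}

\noindent For $g\neq 12$ the last statement also follows from the study of Euler characteristics
in \cite{CLPW1}. For $g=12$ the weight 11 Euler characteristic is zero.

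Finally, we give an injection in the presence of marked points. Let $s(m,i)$ be the number of
permutations of $m$ letters with $i$ cycles.

\begin{thm}\label{thm:marked}
For $g,n\geq 1$ there is an injective map
\[
\bigoplus_{r=0}^{10}\big(\cV^{r,k-n-2r}_{g-1}\big)^{\oplus s(n-1,10-r)}\otimes\Delta\to
\gr_{11}H^k_c(\M_{g,n}).
\]
In particular, $\gr_{11}H^{2g+n}_c(\M_{g,n})$ contains $\grt_{g-1}\otimes\Delta$ for $n\geq 10$, so
$\dim H^{4g-6+n}(\M_{g,n})$ grows at least exponentially with $g$ for each such $n$.
\end{thm}

\noindent The degree $4g-6+n$ is two below the virtual cohomological dimension of $\M_{g,n}$.

\begin{remark}
In weight 2 there is a closed formula in all degrees \cite{PW2}. Theorem~\ref{thm:main} falls
short of this, because we do not compute $R_g$ in general. One might hope that $R_g$ is detected by
its component with ten legs, but the summand $\oV^{9,k-21}_{g-1}$ of Corollary~\ref{cor:inj}
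shows that it is not. Our results for $n=0$ concern weight 11 itself. They add no value of $k$ to
those for which the total dimension of $H^{2g+k}_c(\M_g)$ is shown to grow exponentially in
\cite{CLPW2}.
\end{remark}

We prove Theorem~\ref{thm:main} in \S\ref{sec:small}. Theorem~\ref{thm:sharp} also needs vanishing
results in weight 0, which we obtain in \S\ref{sec:wt0} from functional equations for trees. The
applications are in \S\S\ref{sec:appl}--\ref{sec:marked}.

\section{Preliminaries}

All vector spaces are over $\Q$, differentials have degree $+1$, and symmetric powers follow the
Koszul sign rule.

\subsection{The weight 11 graph complex}\label{sec:X}
We recall the complex $X_{g,n}$ of \cite[\S3]{PW}, in the blown-up picture. A generator is a
possibly disconnected graph without tadpoles, whose vertices have valence at least 3. It has $n$
numbered legs and any number of legs labeled $\epsilon$ or $\omega$, and each component has at
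least one $\epsilon$- or $\omega$-leg. A component may be a \emph{strut}, that is, an edge with
two labeled ends. Edges other than numbered legs have degree $1$, labels $\omega$ have degree
$-1$, and an orientation is an ordering of these odd objects up to sign. The \emph{complexity} of
a component is $b_1+\#\epsilon+\#\omega-1$, and the complexities of the components sum to $g-1$.

The differential is $\delta_s+\delta_\omega$. The operator $\delta_\omega$ changes one $\omega$ to
$\epsilon$. The operator $\delta_s$ either splits a vertex or \emph{joins} legs: it brings two or
more legs labeled $\epsilon$ or $\omega$, at most one of them labeled $\omega$, to a new vertex,
and gives this vertex a new leg. The new leg is labeled $\omega$ if one of the joined legs was, and
$\epsilon$ otherwise. The new edge always comes first in the orientation.

A superscript such as $r$ or $\leq r$ restricts the number of $\omega$-legs. By
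\cite[Lemma~3.4 and Corollary~3.7]{PW}, the complex $X_{g,n}$ is acyclic and
\begin{equation}\label{eq:PW}
\gr_{11}H^k_c(\M_{g,n})\cong H^{k-21}(X^{\leq 10}_{g,n})\otimes\Delta .
\end{equation}

Let $X$ be the sum of the $X_{g,0}$ and the line spanned by the empty graph $1$. Let $F\subset X$
be spanned by the graphs with no $\epsilon$-legs. On $F$ the operator $\delta_s$ is the vertex
splitting differential $\delta$. The connected graphs of loop order $h$ with $n$ numbered legs
compute $W_0H_c^\bullet(\M_{h,n})$, the degree being the number of internal edges \cite{CGP2}.
Hence
\[
H(F,\delta)=\cV .
\]
We define $\partial\colon F^r\to F^{r-1}$ like $-\delta_\omega$, except that the end which loses
its label is attached to a vertex, in all possible ways. Graphs with a tadpole, or with a
component without legs, are discarded. For connected graphs this is the extra differential studied
in \cite{KWZ,Ziv}. It anticommutes with $\delta$, for instance by Proposition~\ref{prop:N}, and so
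acts on $\cV$.

\subsection{Known results in weight 0}\label{sec:known}
An element of $\cV^{r,e}_c$ has \emph{level} $j:=e-2c+r$ and \emph{excess} $3c-2r$. Both are
additive on products, and $\partial$ preserves the level. On $\cH_{h,n}$ the level is
$e-(2h-2+n)$ and the excess is $3h+n-3$. We use the following facts.

\begin{enumerate}
\item[(W1)] For $h\geq 1$, all of $\cH_{h,n}$ has level $\geq 0$, by Harer's computation of the
virtual cohomological dimension \cite{Harer}. We have $\cH_{0,n}=0$ for $n\geq4$, because
$\M_{0,n}/\bS_n$ has the rational cohomology of a point \cite{Getzler}. The tripod has level $-1$
and excess $0$.
\item[(W2)] The group $W_0H^\bullet_c(\M_h)$ is the loop order $h$ part of the cohomology of
Kontsevich's graph complex $\GC_0$. It is zero below degree $2h$ and equals $\grt_h$ in degree
$2h$, and $W_0H^{15}_c(\M_6)\neq0$ \cite{CGP1,Wil}. The space $\grt_h$ is nonzero for $h=3,5$ and
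$h\geq 7$, and its dimension grows at least exponentially \cite{Brown}.
\item[(W3)] Adding one leg to $\gamma\in\GC_0$, at any vertex, gives a chain map
$\gamma\mapsto\gamma^\omega$. It induces an injection $W_0H_c^\bullet(\M_h)\to\cH_{h,1}$
\cite[Theorem~1]{TW1}. In this way we regard $V^{r,e}_c$ as a subspace of $\cV^{r,e}_c$.
\item[(W4)] Besides $\cH_{0,3}$, the only nonzero $\cH_{h,n}$ of excess at most 8 are four lines.
They are spanned by classes $z_{1,5}$ and $z_{2,2}$ of degree 5 and excess 5, and $z_{2,4}$ and
$z_{3,1}$ of degree 6 and excess 7, where the subscript is $(h,n)$. See \cite{CGP2} for $h=1,3$ and
\cite{Yun,BCGY} for $h=2$.
\end{enumerate}

\section{A smaller graph complex for $n=0$}\label{sec:small}

\subsection{A change of variables}
We first remove the joins that involve an $\omega$-leg. The substitution that does this comes from
\cite{TW2}; see also \cite{PW2,CLPW3}. We need its effect on $\delta_\omega$ as well.

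Let $\widehat X$ be defined like $X$, but allowing components without legs. We write
$\Gamma[a\to b+c]$ for the sum over all ways of moving each edge end at $a$ to $b$ or to $c$, and
extend this notation linearly. Let $\Sigma$ be the formal sum of the vertices of $\Gamma$. Then
\[
\Phi(\Gamma):=\Gamma[\epsilon\to-\epsilon-\Sigma]
\]
defines an involution of $\widehat X$. Let $\delta'$ be the part of $\delta_s$ that splits a vertex
or joins only $\epsilon$-legs. Let $\delta'_\omega$ be defined like $\delta_\omega$, with the new
label $\epsilon$ replaced by $-\epsilon-\Sigma$.

\begin{lemma}\label{lem:Phi}
On $\widehat X$ we have $\Phi\delta_s=\delta'\Phi$ and $\Phi\delta_\omega=\delta'_\omega\Phi$.
\end{lemma}

\begin{proof}
The second identity is immediate. For the first, let $u$ be a new vertex, let $(ab)$ denote the
addition of an edge from $a$ to $b$, and put $\Gamma^+=\Gamma[\epsilon\to\epsilon+u]$. Then
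\begin{equation}\label{eq:ds}
\delta_s\Gamma=\tfrac12\sum_v(uv)\Gamma[v\to v+u]-(u\Sigma)\Gamma+(u\epsilon)(\Gamma^+-\Gamma)
+\sum_\ell(u\omega)\Gamma^+[\ell\to u],
\end{equation}
where $\ell$ runs over the $\omega$-ends and the label of $\ell$ moves to the new edge. Indeed, the
second term removes the graphs with a univalent vertex. A graph with a bivalent vertex is a
subdivision of an edge of $\Gamma$; it arises once from each end of that edge, with opposite
signs. The same formula computes $\delta'$ if $\Gamma^+$ is replaced by $\Gamma$ in the last sum.

Put $G=\Phi(\Gamma)$ and apply $\Phi$ to \eqref{eq:ds}, now with vertex sum $\Sigma+u$. Since
$(uu)=0$, the four terms become
\[
\tfrac12\sum_v(uv)G[v\to v+u],\quad -(u\Sigma)G^+,\quad
\big((u\epsilon)+(u\Sigma)\big)(G^+-G),\quad \sum_\ell(u\omega)G[\ell\to u].
\]
Their sum is $\delta'G$.
\end{proof}

Let $p\colon\widehat X\to X$ discard the graphs that have a component without legs. It commutes
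with $\delta'$. The map $\Psi:=p\Phi\colon X\to X$ is triangular with respect to the number of
$\epsilon$-legs, with diagonal entries $\pm1$. It is therefore an isomorphism
\[
\Psi\colon (X,\delta_s+\delta_\omega)\to(X,\delta'+\theta),\qquad
\theta:=p\,\delta'_\omega\,\Phi\Psi^{-1}.
\]
It preserves the number of $\omega$-legs and is the identity on $F$.

\subsection{Components with an $\epsilon$-leg}
Let $Y\subset X$ be spanned by the graphs all of whose components have an $\epsilon$-leg. Then
\[
(X,\delta')=(F,\delta)\otimes(Y,\delta').
\]
Let $\alpha$ be the strut with labels $\epsilon,\epsilon$, let $\beta$ be the strut with labels
$\epsilon,\omega$, and let $T$ be the tripod with labels $\epsilon,\omega,\omega$. Their degrees
are $1$, $0$, and $1$. Let $Y^0\subset Y$ be the subcomplex of graphs with no component $\alpha$.
Since $\alpha^2=0$, we have $Y/Y^0\cong\alpha Y^0$.

For use in \S\ref{sec:wt0}, we define $Y^0(E)$ in the same way for any finite set $E$ of labels in
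place of $\{\omega\}$. The following argument is standard; compare \cite[Appendix~B]{SW}.

\begin{lemma}\label{lem:Y}
The cohomology of $Y^0(E)$ has a basis consisting of the empty graph and the struts with labels
$\epsilon,a$ for $a\in E$.
\end{lemma}

\begin{proof}
These graphs span a direct summand with zero differential. In the complementary summand, the graphs
with exactly one $\epsilon$-leg form a subcomplex. The part of $\delta'$ that joins all the
$\epsilon$-legs is an isomorphism from the quotient onto this subcomplex. Its inverse removes the
$\epsilon$-leg and its vertex, and labels the freed ends by $\epsilon$. So the complementary
summand is acyclic.
\end{proof}

Graphs with a double edge, with two $\epsilon$-legs at one vertex, or with a strut labeled
$\omega,\omega$ vanish by symmetry. The nonzero connected graphs of complexity at most 2 are
therefore $\alpha$, $\beta$, $T$, and $\tau$. Writing $Y_{\geq3}$ for the part of complexity at
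least 3, we get a decomposition of complexes
\[
Y=\langle 1,\alpha,\beta,\alpha\beta\rangle\oplus\langle\beta^2,T\rangle\oplus Y_{\geq3},
\qquad \delta'(\beta^2)=\pm T.
\]
By Lemma~\ref{lem:Y}, both $Y_{\geq 3}$ and $Y^0_{\geq3}$ are acyclic. Choose a contraction
$\kappa$ of the last two summands that preserves the complexity, the number of $\omega$-legs, and
the subspace $Y^0_{\geq 3}$. Extend it by zero on the first summand, and then to $F\otimes Y$.

\subsection{The transferred differential}
Set $N:=F\otimes\langle1,\alpha,\beta,\alpha\beta\rangle$. That $(N,\delta)$ computes
$H(X,\delta_s)$ is \cite[Proposition~5.9]{PW}. We add the following information.

\begin{prop}\label{prop:N}
There is a differential $D=\delta+D_1+D_2+\cdots$ on $N$, where $D_i$ lowers the number of
$\omega$-legs by $i$, and a chain map $(X,\delta_s+\delta_\omega)\to(N,D)$ that restricts to a
quasi-isomorphism $X^{\leq r}\to N^{\leq r}$ for every $r$. Its leading term is the identity on
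$F$. For $z\in F$:
\begin{enumerate}
\item $D_1(z\beta)=(\partial z)\beta\pm z\alpha$, and $D_1(z\eta)=(\partial z)\eta$ for
$\eta=1,\alpha,\alpha\beta$;
\item the component of $D_2z$ in $F\alpha\beta$ is $\pm6(\partial_\tau z)\alpha\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply the homological perturbation lemma to the homotopy $\kappa$ and the perturbation $\theta$ of
$\delta'$. This gives the first assertions, with $D_1=\pr\,\theta$ and
$D_i=\pm\pr\,\theta(\kappa\theta)^{i-1}$, where $\pr$ is the projection to $N$.

Suppose that each component of $\Gamma$ that has a vertex also has an $\omega$-leg. Then
$\Phi\Gamma\in X$, so $\Psi^{-1}\Gamma=\Phi\Gamma$ and $\theta\Gamma=p\delta'_\omega\Gamma$. This
applies to the generators of $N$ and of $F\beta^2$. Note also that $p\delta'_\omega$ never lowers
the complexity of the $Y$-factor. It raises it by at least 2 whenever a component moves from the
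$F$-factor to the $Y$-factor, since nonempty graphs in $F$ have complexity at least 2. The
resulting $Y$-factor lies in $Y_{\geq 3}$, unless the $Y$-factor was $1$ and a component $\tau$ has
become $T$. This proves (1).

For (2), it follows that $\theta z=\partial z\pm3(\partial_\tau z)T+\xi$ with
$\xi\in F\otimes Y^0_{\geq3}$. Thus
\[
\kappa\theta z=\pm3(\partial_\tau z)\beta^2+\kappa\xi .
\]
The first term contributes $\pm6(\partial_\tau z)\alpha\beta$ to $D_2z$. It remains to see that
$\theta\Gamma$ has no component in $F\alpha\beta$ when $\Gamma\in F\otimes Y^0_{\geq3}$. Since
$p\Phi\Psi^{-1}$ is the identity, $\Phi\Psi^{-1}\Gamma=\Gamma+\Gamma'$, where each graph in
$\Gamma'$ has a component without legs. We know that
$p\delta'_\omega\Gamma\in F\otimes Y_{\geq3}$. The graphs in $\Gamma'$ arise from $\Gamma$ by
attaching $\epsilon$-ends to vertices, so they have no component $\alpha$. The only terms of
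$\delta'_\omega\Gamma'$ that survive $p$ attach an $\omega$-end to a vertex, and these do not
create a component $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
We work in complexity $g-1$. By Proposition~\ref{prop:N}(1), the subspace
\[
K:=F^{\leq10}\oplus F^{\leq9}\alpha\oplus F^{\leq9}\beta\oplus F^{\leq7}\alpha\beta
\ \subset\ N^{\leq10}
\]
is preserved by $\delta$ and $D_1$. It contains $N^{\leq8}$, so it is a subcomplex. The quotient is
\[
N^{\leq10}/K=F^{10}\alpha\ \oplus\
\big(F^9\alpha\beta\xrightarrow{\partial}F^8\alpha\beta\big),
\]
whose cohomology in degree $k-21$ is isomorphic to $Q^k_g$. Put $R^k_g:=H^{k-21}(K)$. The long
exact sequence now follows from \eqref{eq:PW}.

To prove (1), we use that $Dw$ is a cocycle of $N^{\leq10}$ whenever $w\in N$ and
$Dw\in N^{\leq10}$.
\begin{itemize}
\item Let $w\in F^{11}$ be $\delta$-closed. The image of $Dw$ in $N^{\leq 10}/K$ is
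$\pm6(\partial_\tau w)\alpha\beta$. Since $\partial_\tau$ is surjective on $\cV$, every class in the
second summand of $Q^k_g$ lifts.
\item Let $z\in F^{10}$ be $\delta$-closed. The image of $D(z\beta)$ is $\pm z\alpha$ modulo
$F^8\alpha\beta$. So every class in the first summand lifts.
\item A class in $\cV^{12}$ killed by $\partial$ gives $w=w_{12}+w_{11}\in F^{12}\oplus F^{11}$
with $\delta w_{12}=0$ and $\partial w_{12}+\delta w_{11}=0$. The component of $Dw$ in
$F^9\alpha\beta$ is $\pm6(\partial_\tau w_{12})\alpha\beta$. So the class of
$\partial_\tau w_{12}$ lifts.
\end{itemize}

For (2), give a graph in $F$, $F\beta$, $F\alpha$, or $F\alpha\beta$ with $m$ $\omega$-legs the
\emph{height} $2m$, $2m+1$, $2m+3$, or $2m+4$, respectively. By Proposition~\ref{prop:N}, $D$ does
not raise the height, and the part that preserves it consists of $\delta$ and the maps
\[
z\beta\mapsto\pm z\alpha,\qquad z\mapsto\pm6(\partial_\tau z)\alpha\beta .
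\]
On $K$ the first map is an isomorphism $F^{\leq9}\beta\to F^{\leq9}\alpha$. The second is a
surjection $F^{\leq10}\to F^{\leq7}\alpha\beta$, whose kernel is spanned by the graphs with no
component $\tau$. So the spectral sequence of the height filtration on $K$ has first page
$\cU^{\leq10}$. A class in $\cU^{r,k-21}_{g-1}$ of level $j$ has $k-2g=19-r+j$. This is at least 9
by (W1).

In the same way, the first page for the acyclic complex $N$ is $\cU$. If $g\leq11$ and $r\geq11$,
then $\cU^r_{g-1}$ has excess at most 8. By (W4), a monomial in $\cU$ of excess at most 8 has at
most five legs, so $\cU^r_{g-1}=0$. Hence $K\subset N$ is a quasi-isomorphism and $R_g=0$. \qed

\section{Weight 0 cohomology in low degrees}\label{sec:wt0}

The goal of this section is the following.

\begin{prop}\label{prop:wt0}
Let $h\geq1$.
\begin{enumerate}
\item If $2\leq n\leq2\lceil h/2\rceil$, then $W_0H^{2h-2+n}_c(\M_{h,n})=0$.
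\item If $h\geq4$, then $W_0H^{2h+1}_c(\M_{h,2})=0$.
\item The space $\cH_{h,1}$ is zero in level $0$ and isomorphic to $\grt_h$ in level $1$.
\item If $h\geq5$, then $\cH_{h,3}$ is zero in level $1$.
\end{enumerate}
\end{prop}

\subsection{From graphs to trees}
We adapt the comparison between graph cohomology and Harrison cohomology from \cite{SW,Wil}, using
the Lie algebra of trees of \cite{Dri,AT}.

Fix a finite set $E$ of \emph{passive} letters, and call $x_1,\dots,x_p$ \emph{active}. By a
\emph{tree} we mean a linear combination of trivalent trees with leaves labeled by letters, modulo
antisymmetry and the IHX relation. Trees are multilinear in their labels. We write
$\langle a,b\rangle$ for the tree obtained by gluing the roots of two Lie words. Let $A_i$ be the
Lie polynomial obtained from a tree $A$ by taking an $x_i$-leaf as the root, in all possible ways.
Trees form a Lie algebra under
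\begin{equation}\label{eq:bracket}
\{A,B\}=\sum_i\langle x_i,[A_i,B_i]\rangle ,
\end{equation}
in which the struts $\langle x_i,x_i\rangle$ are central. The struts
$t_{ij}=\langle x_i,x_j\rangle$, for $i\neq j$, satisfy the infinitesimal braid relations. Let
$\ft(p)$ be the subalgebra generated by the $t_{ij}$ and the $\langle a,x_i\rangle$ with $a\in E$.

Let $\sI(p)$ be the complex of connected graphs with legs labeled by letters, at least one of them
active, omitting the struts $\langle x_i,x_i\rangle$. All edges are odd. The differential splits a
vertex or joins legs with the same active label. It preserves the complexity
$c=b_1+\#\mathrm{legs}-1$. We grade $\sI(p)$ by $\#\mathrm{vertices}+1-c$, so that trivalent trees
have degree 0. Joining legs of several graphs makes $\sI(p)$ an $L_\infty$-algebra. The projection
to trivalent trees is a chain map that takes its binary bracket to \eqref{eq:bracket}.

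\begin{lemma}\label{lem:I}
The projection to trees induces an isomorphism $H(\sI(p))\cong\ft(p)$.
\end{lemma}

\begin{proof}
For $E=\emptyset$ this is proved in \cite[Appendix~B]{SW}. In general, $\sI(p)$ is the direct sum
of $\sI(p-1)$ and the span $\sI'$ of the graphs with an $x_p$-leg. Filter $\sI'$ by the number of
other active legs. With $\epsilon=x_p$ and $E'=E\cup\{x_1,\dots,x_{p-1}\}$, the associated graded is
the connected part of $Y^0(E')$. This is an $L_\infty$-algebra, positively graded by complexity,
with Chevalley--Eilenberg coalgebra $Y^0(E')$. By Lemma~\ref{lem:Y}, the inclusion of the trivial
coalgebra $\Q\oplus\Q E'$ is a quasi-isomorphism. By bar--cobar duality, the cohomology of the
connected part is the free Lie algebra on $E'$, in degree 0.

So $H(\sI')$ has a basis of iterated brackets of the struts $\langle a,x_p\rangle$, indexed by a
basis of this free Lie algebra. Their images in trees are independent, since the part linear in
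$x_p$ of the bracket given by a Lie word $f$ is $\langle f,x_p\rangle$. By induction on $p$,
$H(\sI(p))$ is generated by struts and embeds in the Lie algebra of trees.
\end{proof}

Now let $|E|=n-1\geq1$, and keep only the graphs and trees in which each passive letter occurs
once. The operator
\[
(df)(x_1,\dots,x_{p+1})=f(x_2,\dots,x_{p+1})+\sum_{i=1}^p(-1)^if(\dots,x_i+x_{i+1},\dots)
+(-1)^{p+1}f(x_1,\dots,x_p)
\]
acts on $\sI(\bullet)$, on trees, and on $\ft(\bullet)$. The \emph{Harrison complex} consists of the
elements annihilated by all signed shuffle sums; for $p=2$ these are the symmetric elements. We use
the following form of the computation of the Harrison cohomology of a polynomial ring
\cite[\S\S4.2, 4.5]{Loday}.
\begin{enumerate}
\item[(H)] If $P$ is a polynomial functor with $P(0)=0$, the Harrison cohomology of
$P(\Q x_1\oplus\dots\oplus\Q x_p)$ is the linear part of $P(\Q x_1)$, placed at $p=1$.
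\end{enumerate}
In particular, a Harrison cocycle with $p\geq2$ in the space of all trees is a Harrison coboundary
there.

\begin{lemma}\label{lem:harr}
The group $W_0H_c^{2h-2+n+j}(\M_{h,n})$ is isomorphic to the Harrison cohomology of $\ft$ at
$p=j+2$, in complexity $h+n-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:I}, the total Harrison complex of $\sI$ computes the Harrison cohomology of $\ft$.
Filter it by loop order. The associated graded differential consists of $d$ and vertex splitting.
By (H), its cohomology is that of the graphs with a single active leg. In the given complexity
these all have loop order $h$, so the spectral sequence degenerates to
$W_0H^\bullet_c(\M_{h,n})$. Such a graph with $2h-2+n+j$ internal edges has $h-1+n+j$ vertices,
and hence total degree $j+2$.
\end{proof}

\subsection{A degree bound}
Given a tree in $x_1$, $x_2$, and other letters, substitute $x_1=s-y$ and $x_2=y$, and let $\deg_y$
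be the degree in $y$ of the result.

\begin{lemma}\label{lem:deg}
An iterated bracket of two or more struts, at most $m$ of which differ from $t_{12}$, has
$\deg_y\leq m$. If $\Theta(x)$ is a nonzero tree with exactly $q\geq2$ leaves labeled $x$, then
$d\Theta=\Theta(x_1)+\Theta(x_2)-\Theta(x_1+x_2)$ has $\deg_y=2\lfloor q/2\rfloor$.
\end{lemma}

\begin{proof}
In the new variables, the terms $i=1,2$ of \eqref{eq:bracket} add up to
\[
\langle s,[A_s,B_s]\rangle+\langle y,[A_s,B_y]+[A_y,B_s]+[A_y,B_y]\rangle .
\]
So $\deg_y\{A,B\}\leq\deg_yA+\deg_yB$, whether or not the other letters are active. Modulo central
elements, $t_{12}=\frac12\langle s,s\rangle$, and the remaining struts have $\deg_y\leq1$. This gives
the first claim.

The part of $d\Theta$ of degree $q$ in $y$ is $(1+(-1)^q)\Theta(y)$. The part of degree $q-1$ is
nonzero, because it specializes to $\pm q\,\Theta(y)$ at $s=y$.
\end{proof}

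\begin{proof}[Proof of Proposition~\ref{prop:wt0}(1)]
By Lemma~\ref{lem:harr}, a nonzero class gives a nonzero Harrison cocycle in $\ft(2)$, with $h+1$
active leaves. By (H) it equals $d\Theta$ for some tree $\Theta$. Lemma~\ref{lem:deg} gives
$2\lceil h/2\rceil\leq n-1$.
\end{proof}

\subsection{Two marked points}

\begin{proof}[Proof of Proposition~\ref{prop:wt0}(2)]
Call the passive letter $x_0$. A class is represented by a Harrison cocycle
$\langle x_0,\psi\rangle\in\ft(3)$, where $\psi$ is a Lie polynomial of degree $h+1$. By (H),
$\psi=du$ for a symmetric Lie polynomial $u(x_1,x_2)$. It suffices to show that
$\langle x_0,u\rangle\in\ft(2)$.

From now on we treat $x_0$ as active in \eqref{eq:bracket}. This does not change brackets in which
only one factor involves $x_0$. For a Lie polynomial $f$, put $\tilde f=f(t_{01},\dots,t_{0p})$. The
part of $\tilde f$ linear in $x_0$ is $\langle x_0,f\rangle$, and $f\mapsto\tilde f$ commutes with
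$d$. By the infinitesimal braid relations, the subalgebra generated by the $t_{0i}$ is preserved by
brackets with all $t_{jk}$. Hence $\langle x_0,\psi\rangle=\tilde f$ for some $f$, and comparing
linear parts gives $f=\psi$. Thus $d\tilde u=\tilde\psi$ is linear in $x_0$. Applying (H) to the
other components of $\tilde u$, we get
\begin{equation}\label{eq:U}
\tilde u=\langle x_0,u\rangle+\Theta(x_0,x_1)+\Theta(x_0,x_2)-\Theta(x_0,x_1+x_2),
\end{equation}
where every term of $\Theta(x_0,x)$ has $h+2\geq6$ leaves, at least two of them labeled $x_0$.

Put $x_\infty=-x_0-x_1-x_2$. The substitution $x_0\mapsto x_\infty$ preserves the bracket on trees in
$x_0,x_1,x_2$, by \eqref{eq:bracket} and the identity $\sum_i[x_i,A_i]=0$. The same identity shows
that $t_{01}+t_{02}+t_{12}$ is central. So the substitution exchanges $t_{01}$ and $t_{02}$ modulo
central elements. Since $u$ is symmetric, it fixes $\tilde u$. By \eqref{eq:U}, the tree
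$\Theta(x_0,x_1)$ is therefore a linear combination of
\begin{equation}\label{eq:six}
\langle x_0-x_\infty,u\rangle,\ \ \Theta(x_\infty,x_1),\ \ \Theta(x_0,x_2),\ \
\Theta(x_0,x_1+x_2),\ \ \Theta(x_\infty,x_1+x_2),\ \ \Theta(x_\infty,x_2).
\end{equation}

View the letters as coordinates on $\Q^3$, with basis $e_0,e_1,e_2$. By polarization, a tree with
$h+2$ leaves is an $\bS_{h+2}$-equivariant multilinear map from $(\Q^3)^{h+2}$ to the space $\mathcal T$
of trees with leaves $1,\dots,h+2$. Take the first six arguments to be
\[
e_0,\quad e_0,\quad e_0-e_2,\quad e_1,\quad e_1-e_2,\quad e_0-e_1 .
\]
All the trees in \eqref{eq:six} then vanish. The first has degree at most 1 in $x_0$, and each of the
others is written in two linear forms that both vanish on one of these vectors. So the polarization
$\vartheta$ of $\Theta(x_0,x_1)$ satisfies
\[
\vartheta(e_0,e_0,e_0,e_1,e_1,e_0-e_1,\,\cdot\,,\dots,\,\cdot\,)=0 .
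\]
By equivariance, a value of $\vartheta$ on a sequence of $e_0$'s and $e_1$'s is unchanged when one
entry is switched, provided that the other entries include three $e_0$'s and two $e_1$'s. As
$h+2\geq6$, such switches connect all sequences with at least three $e_0$'s and two $e_1$'s. The
common value on these sequences is $\bS_{h+2}$-invariant. A value on a sequence with at most one
$e_1$ is invariant under a subgroup $\bS_{h+1}$. But $\mathcal T$ has no $\bS_{h+1}$-invariants,
because the free Lie algebra on one letter is abelian. Hence every term of $\Theta$ has exactly two
$x_0$-leaves and $h$ other leaves.

Using the central element, write $\tilde u=\phi(t_{02},t_{12})$ for a Lie polynomial $\phi$. The
part of $\tilde u$ linear in $x_2$ is $\langle x_2,\phi(x_0,x_1)\rangle$, so $\phi$ has degree at
most 2 in its first argument. By Lemma~\ref{lem:deg}, $\deg_y\tilde u\leq2$. If $\Theta\neq0$, the
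same lemma shows that the part of $\tilde u$ quadratic in $x_0$ has
$\deg_y=2\lfloor h/2\rfloor\geq4$. So $\Theta=0$. Then $\phi$ is linear in its first argument, and
$\langle x_0,u\rangle=\phi(t_{02},t_{12})$ lies in $\ft(2)$.
\end{proof}

\subsection{One and three marked points}
The case $h=1$ of (3) follows from (W4), so let $h\geq2$. Let $\bV$ be the local system on $\M_h$
with fiber $H^1(C)$, and let $\bV_\lambda\subset\bV^{\otimes|\lambda|}$ be the irreducible
symplectic local systems. We use variations of mixed Hodge structure of geometric origin whose
constituents are of the form $\bV_\lambda(-i)$ with $i\geq0$, and call those with $i=0$
\emph{untwisted}. Put $A^i(\mathbb L)=W_0H^i_c(\M_h;\mathbb L)$. Long exact sequences and Leray
spectral sequences respect the weight filtration \cite{Saito}, and $A^\bullet$ vanishes on twisted
constituents. Moreover $A^i=0$ for $i<2h-1$ \cite{Harer}, so $A^{2h-1}$ is left exact.

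\begin{proof}[Proof of Proposition~\ref{prop:wt0}(3) and (4)]
Let $\mathcal C\to\M_h$ be the universal curve. Restriction from
$\mathcal C\times_{\M_h}\mathcal C$ to the diagonal is split surjective, so
\[
W_0H^e_c(\M_{h,1})\cong A^e(\Q)\oplus A^{e-1}(\bV),\qquad
W_0H^e_c(\M_{h,2})\cong A^{e-1}(\bV)\oplus A^{e-2}(\bV^{\otimes2}).
\]
Part (1) gives $A^{2h-1}(\bV)=0$, and (3) follows from (W2). Part (2) gives
\begin{equation}\label{eq:A}
A^{2h}(\bV)=0,\qquad A^{2h-1}(\bV_2)=0\qquad(h\geq4).
\end{equation}

Let $h\geq 5$. Let $U_n\subset\Sym^nC$ be the locus of reduced divisors, and let $\bU^q_n$ be the
local system with fiber $H^q_c(U_n)$. The complement of $U_3$ is the homeomorphic image of
$C\times C$ under $(a,b)\mapsto2a+b$. Restriction to it is injective on
$\bigwedge^qH^1(C)\subset H^q(\Sym^3C)$ for $q\leq2$. So the untwisted constituents of
$\bU_3^\bullet$ are $\bV$ in degree 2, and $\bV_2$ and $\bV_{111}$ in degree 3. Level 1 in
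$\cH_{h,3}$ means degree $2h+2$. By the Leray spectral sequence and \eqref{eq:A}, it is enough to show
that $A^{2h-1}(\bU^3_3)=0$.

We use a geometric form of the bracket with the tripod, whose role in hairy graph cohomology was
found in \cite{KWZ,TW1}. The map $(B,a)\mapsto B+2a$ identifies $U_3\times C$ with a closed subset
$Z$ of the open set $U_5\cup Z\subset\Sym^5C$. Pullback and the connecting homomorphism give
\[
\varphi\colon H^3_c(U_3)\to H^3_c(U_3\times C)\to H^4_c(U_5).
\]
If $\varphi(\xi)=0$, then $\xi\otimes1$ extends to a class in $H^3_c(U_5\cup Z)$. Its image in
$H^3(\Sym^3C)\otimes1\subset H^3(\Sym^3C\times C)$ is then pulled back from $\Sym^5C$. But the unique
copy of $\bV_{111}$ in $H^3(\Sym^5C)$ lies in $\bigwedge^3H^1(C)$, and its pullback has a nonzero
component in $H^2(\Sym^3C)\otimes H^1(C)$. So $\bV_{111}$ is not a constituent of $\ker\varphi$, and
$A^{2h-1}(\ker\varphi)=0$ by \eqref{eq:A}. Hence $A^{2h-1}(\bU^3_3)$ embeds in $A^{2h-1}(\bU^4_5)$.

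The configuration space of five points on $C$ has homological dimension at most 6, so $\bU^q_5=0$
for $q<4$. Thus $A^{2h-1}(\bU^4_5)=W_0H^{2h+3}_c(\M_{h,5})^{\bS_5}$, which vanishes by part (1).
\end{proof}

\section{The case $n=0$: applications}\label{sec:appl}

\subsection{Proof of Theorem~\ref{thm:sharp}}
By Theorem~\ref{thm:main}, we must compute $Q^k_g$ for $k\leq2g+6$. Consider a monomial $\tau^am$
with $r$ legs, where $m\in\cU$ has level $j$. It can contribute to $Q^k_g$ only if
\[
k-2g=\begin{cases}8-a+j&\text{and $r=8$ or $10$, or}\\ 7-a+j&\text{and $r=9$.}\end{cases}
\]
Every generator of $\cU$ has level $\geq0$. A generator of level 0 has at least four legs, by
Proposition~\ref{prop:wt0}(1) and (3), together with (W4) for $n=3$ and $h\leq2$. It follows that
$k\leq2g+6$ occurs in only five cases. The first is the monomial $\tau^3$, with $(g,k)=(9,22)$. In
the other four, $k=2g+6$ and $m$ lies in a single space $\cH_{h,n}$:
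\[
\begin{array}{c|c|c|c|c|l}
r&a&n&j&g&\text{level $j$ part of $\cH_{h,n}$}\\ \hline
10&3&1&1&h+8&\grt_h\\
10&2&4&0&h+9&\text{zero for }h\geq3\\
9&2&3&1&h+9&\text{zero for }h\geq5\\
9&1&6&0&h+10&\text{zero for }h\geq5
\end{array}
\]
The last column comes from Proposition~\ref{prop:wt0}. For $g\geq15$ only the first row remains, and
it lies in the first summand of $Q^k_g$. It is nonzero by (W2). \qed

\subsection{Proof of Corollary~\ref{cor:inj}}
We need two properties of $\partial$. The first is implicit in \cite[\S6]{PW}. Let $V$ and $\oV$ be
the subalgebras of $\cV$ spanned by all $V^{r,e}_c$ and all $\oV^{r,e}_c$, respectively.

\begin{lemma}\label{lem:partial}
The map $\partial$ vanishes on $V[\tau]$, and $\oV[\tau]\cap\partial\cV=0$.
\end{lemma}

\begin{proof}
On a product of connected graphs, $\partial$ either acts on one factor or replaces two factors $z,z'$
by a bracket $[z,z']$, which attaches a leg of one to a vertex of the other. We have $\partial\tau=0$
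and $\partial\gamma^\omega=0$ by definition, and $[\tau,\tau]\in\cH_{0,5}=0$. Let
$\gamma,\nu\in\GC_0$ be cocycles. Then $[\gamma^\omega,\nu^\omega]=\pm\{\gamma,\nu\}^\omega$, where
$\{\gamma,\nu\}$ connects the two graphs by an edge, and $\{\gamma,\nu\}$ is exact
\cite[\S6.1]{PW}. In the notation of \eqref{eq:ds}, adding three legs to $\gamma$ gives
\[
\delta\big((\omega\Sigma)^3\gamma\big)
=(u\Sigma)\big((\omega u)^3+3(\omega u)^2(\omega\Sigma)\big)\gamma=\pm[\tau,\gamma^\omega].
\]
This proves the first claim.

By Proposition~\ref{prop:wt0}(3), $\oV$ is generated by the level 1 parts of the $\cH_{h,1}$ with
$h\geq5$. Let $\varpi\colon\cV\to\oV[\tau]$ be the algebra retraction that kills all other graded
pieces of the generators. If $z$ is connected, then $\varpi(\partial z)=0$, because $\cH_{h-1,2}$
vanishes in level 1 by Proposition~\ref{prop:wt0}(2). A bracket $[z,z']$ has complexity at least 4.
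It has one leg only if both factors do, and then its level is at least 2. So $\varpi[z,z']=0$, and
hence $\varpi\partial=0$.
\end{proof}

In \cite[\S\S5.1--5.5]{PW}, Payne and Willwacher construct a chain map $\Sym(\GC_0)\to X$ that sends
$\gamma_1\cdots\gamma_r$ to $\gamma_1^\omega\cdots\gamma_r^\omega$ plus graphs with fewer
$\omega$-legs. So each $v\in V^r$ gives a cocycle $G(v)\in N^{\leq r}$ with leading term $v$.
Together with \S\ref{sec:proofmain} and Lemma~\ref{lem:partial}, this provides five families of
cocycles in $N^{\leq10}$, where we choose linearly a $\delta$-cocycle representing each $v$:
\[
\begin{array}{l|l|l}
\text{parameter}&\text{cocycle}&\text{detected in}\\ \hline
v\in V^{9-3a}&D(\tau^{a+1}v+w_{11})&\cV^9\alpha\beta\\
v\in V^{10-3a}&D(\tau^av\beta)&\cV^{10}\alpha\\
v\in V^{10}&G(v)&\cV^{10}\\
v\in\oV^{8-3a}&D(\tau^{a+1}v)&(\cV^8/\partial\cV^9)\alpha\beta\\
v\in\oV^{9}&G(v)&\cV^9/\partial\cV^{10}
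\end{array}
\]
The last column lists successive components of a class in $H(N^{\leq10}/N^{\leq8})$, each defined
when the earlier ones vanish. Each family has zero component in the earlier rows. For the fourth
family this uses $\partial(\tau^{a+1}v)=0$ in $\cV$. In its own row, its component is a nonzero
multiple of $\tau^av$, or is $v$. These components are injective functions of the parameters, by
Lemma~\ref{lem:partial} in the last two rows. So the five families are independent in
$H(N^{\leq10})$. \qed

\subsection{Proof of Corollary~\ref{cor:small}}
The spaces $\cV^{10}_{g-2}$, $\cV^9_{g-3}$, and $\cV^8_{g-3}$ have excess $3g-26$, $3g-27$, and
$3g-25$. They vanish for $g\leq8$. For $9\leq g\leq11$, (W4) gives the following bases:
\[
\begin{array}{c|c|c|c|c}
g&\cV^{10}_{g-2}&\cV^9_{g-3}&\cV^8_{g-3}&k\\ \hline
9&&\tau^3&&22\\
10&&&\tau z_{1,5},\ \tau^2z_{2,2}&27\\
11&\tau^3z_{3,1},\ \tau^2z_{2,4}&&&28
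\end{array}
\]
Theorem~\ref{thm:main} gives the cohomology in these genera. The result agrees with the Euler
characteristics $1$, $-2$, and $2$ found in \cite[\S7]{PW}.

For $g=12$, the class $\tau z_{1,5}z_{2,2}\in\cV^{10,10}_{10}$ lifts to degree 32, by
Theorem~\ref{thm:main}(1). For $g\geq13$, we have $W_0H_c^\bullet(\M_{g-8})\neq0$ by (W2), and
Corollary~\ref{cor:inj} applies. \qed

\section{Marked points}\label{sec:marked}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
The generators of $X_{1,n}$ are forests in which each tree has a single root, labeled $\epsilon$ or
$\omega$. Let $L$ be the free Lie algebra on $\xi_1,\dots,\xi_n$. Reading rooted trivalent trees as
Lie words gives a chain map from $(X_{1,n},\delta_s)$ to the multilinear part of the
Chevalley--Eilenberg complex $\bigwedge L\otimes\Sym L$. Trees with root $\epsilon$ give the exterior
factors, trees with root $\omega$ give the symmetric factors, and joining two roots is the Lie
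bracket.

For $0\leq r\leq10$, choose a basis of monomials in the part of $\Sym^{10-r}L$ that is multilinear in
$\xi_1,\dots,\xi_{n-1}$. It has $s(n-1,10-r)$ elements. Let $P_r\subset X^{11-r}_{1,n}$ be spanned by
the trivalent forests $y=\xi_ny'$, with $y'$ in this basis and all roots labeled $\omega$. These are
$\delta_s$-cocycles of degree $n-2(11-r)$.

We claim that $\delta_\omega\colon P_r\to H(X^{10-r}_{1,n},\delta_s)$ is injective. Since $L$ is free,
$H_1(L;\Sym L)$ embeds in $\bigoplus_i\xi_i\otimes\Sym L$; the embedding rewrites a chain using the
boundaries of the elements $\ell\wedge\ell'\otimes m$. The chain $\delta_\omega y$ is
$\pm\xi_n\otimes y'$ plus terms whose first factor does not contain $\xi_n$. So its component in
$\xi_n\otimes\Sym L$ is $\pm y'$, which proves the claim.

Let $z\in F^r$ be a $\delta$-cocycle of degree $e$ and complexity $g-1$, and let $y\in P_r$. The union
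$z\cup y$ has no $\epsilon$-legs, so it is $\delta_s$-closed. Hence $\delta_\omega(z\cup y)$ is a
cocycle in $X^{\leq10}_{g,n}$. By \eqref{eq:PW} it contributes to degree $k=e+n+2r$. This defines the
map.

To see that it is injective, project to $(X^{10}_{g,n},\delta_s)$. Then discard the graphs in which a
component with a numbered leg has positive complexity. Components without numbered legs have positive
complexity, so this is a chain map to the tensor product
$(X,\delta_s)\otimes(X_{1,n},\delta_s)$. Finally apply $\Psi$ and the projection $F\otimes Y\to F$ in
the first factor. The composite sends $\delta_\omega(z\cup y)$ to
\[
\partial z\otimes y\pm z\otimes\delta_\omega y\ \in\
\big(F^{r-1}\otimes X^{11-r}_{1,n}\big)\oplus\big(F^r\otimes X^{10-r}_{1,n}\big).
\]
Given a nonzero element of $\bigoplus_r\cV^r\otimes P_r$, consider the largest $r$ that occurs. By the
claim, its image has a nonzero component in $\cV^r\otimes H(X^{10-r}_{1,n},\delta_s)$.

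For the last statement take $r=1$. We have $\grt_{g-1}\subset\cV^{1,2g-2}_{g-1}$, and
$s(n-1,9)>0$ for $n\geq10$. Now apply (W2) and Poincar\'e duality.
\end{proof}

\begin{thebibliography}{CLPW25}

\bibitem[AT12]{AT} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne conjecture and
Drinfeld's associators}, Ann. of Math. \textbf{175} (2012).

\bibitem[BCGY23]{BCGY} C.~Bibby, M.~Chan, N.~Gadish, and C.~H. Yun, \emph{Homology representations of
compactified configurations on graphs applied to $\M_{2,n}$}, arXiv:2109.03302.

\bibitem[Bro12]{Brown} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math.
\textbf{175} (2012).

\bibitem[Bur24]{Bur} L.~Burkhardt, \emph{Weight 11 compactly supported cohomology of moduli spaces of
curves in excess four}, arXiv:2407.16372.

\bibitem[CGP21]{CGP1} M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and
top weight cohomology of $\M_g$}, J. Amer. Math. Soc. \textbf{34} (2021).

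\bibitem[CGP22]{CGP2} M.~Chan, S.~Galatius, and S.~Payne, \emph{Topology of moduli spaces of tropical
curves with marked points}, arXiv:1903.07187.

\bibitem[CLPW24a]{CLPW1} S.~Canning, H.~Larson, S.~Payne, and T.~Willwacher, \emph{Moduli spaces of
curves with polynomial point counts}, arXiv:2410.19913.

\bibitem[CLPW24b]{CLPW2} S.~Canning, H.~Larson, S.~Payne, and T.~Willwacher, \emph{The motivic
structures $\mathsf{LS}_{12}$ and $\mathsf S_{16}$ in the cohomology of moduli spaces of curves},
arXiv:2411.12652.

\bibitem[CLPW25]{CLPW3} S.~Canning, H.~Larson, S.~Payne, and T.~Willwacher, \emph{FA-modules of
holomorphic forms on $\MM_{g,n}$}, arXiv:2509.08774.

\bibitem[Dri91]{Dri} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is
closely connected with $\mathrm{Gal}(\overline\Q/\Q)$}, Leningrad Math. J. \textbf{2} (1991).

\bibitem[Get95]{Getzler} E.~Getzler, \emph{Operads and moduli spaces of genus 0 Riemann surfaces}, in
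The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995.

\bibitem[Har86]{Harer} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group
of an orientable surface}, Invent. Math. \textbf{84} (1986).

\bibitem[KW\v Z17]{KWZ} A.~Khoroshkin, T.~Willwacher, and M.~\v Zivkovi\'c, \emph{Differentials on
graph complexes II: hairy graphs}, arXiv:1508.01281.

\bibitem[Lod98]{Loday} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem[PW21]{PW2} S.~Payne and T.~Willwacher, \emph{Weight two compactly supported cohomology of
moduli spaces of curves}, arXiv:2110.05711.

\bibitem[PW23]{PW} S.~Payne and T.~Willwacher, \emph{Weight 11 compactly supported cohomology of
moduli spaces of curves}, arXiv:2302.04204.

\bibitem[Sai90]{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26}
(1990).

\bibitem[\v SW11]{SW} P.~\v Severa and T.~Willwacher, \emph{Equivalence of formalities of the little
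discs operad}, Duke Math. J. \textbf{160} (2011).

\bibitem[TW17]{TW1} V.~Turchin and T.~Willwacher, \emph{Commutative hairy graphs and representations
of $\mathrm{Out}(F_r)$}, J. Topol. \textbf{10} (2017).

\bibitem[TW21]{TW2} V.~Turchin and T.~Willwacher, \emph{On the homotopy type of the spaces of
spherical knots in $\mathbb R^n$}, M\"unster J. Math. \textbf{14} (2021).

\bibitem[Wil15]{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the
Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015).

\bibitem[Wil26]{WilDD} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI},
arXiv:2610.15592.

\bibitem[Yun21]{Yun} C.~H. Yun, \emph{The $S_n$-equivariant rational homology of the tropical moduli
spaces $\Delta_{2,n}$}, Exp. Math., published online 2021.

\bibitem[\v Ziv16]{Ziv} M.~\v Zivkovi\'c, \emph{Differentials on graph complexes III: deleting a
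vertex}, arXiv:1602.08316.

\end{thebibliography}

\end{document}
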